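# THE RECTANGULAR CONVOLUTION OF POLYNOMIALS AND TENSOR INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rectangular additive convolution of polynomials of degree $d$ depends on a second dimension $n$. For integers $n\ge d$ it is an expected characteristic polynomial, and it preserves nonnegative roots. We prove the conjecture of Gribinski and Marcus that nonnegative roots are preserved for every real $n>d-1$. More generally, for arbitrary complex polynomials we show that the square roots of the zeros of the convolution lie in the sum of the convex hulls of those of the factors. The range $n\ge d-1$ is optimal. The proof represents the convolution as the distribution of a compressed orthogonal series of tensor independent pairs, written in the style of Lenczewski's tensor product representation of free random variables.

## 1. Introduction

Free random variables can be assembled from tensor independent ones. Lenczewski's hierarchy of freeness [L1] starts from the Boolean independent pair

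$$X\otimes P,\qquad P\otimes Y, \tag{1.1}$$

where $P$ is the vacuum projection. What this pair misses is supplied by further copies of $X$ and $Y$, switched on by orthogonal projections $\pi_k$. Carried to the end [L2], the procedure gives free variables

$$X'=\sum_k X(k)\otimes \pi_k,\qquad Y'=\sum_k \pi_k\otimes Y(k). \tag{1.2}$$

In such a representation the positivity of a convolution is automatic, because the law of $X'+Y'$ is a spectral measure. We give a representation of similar form for a convolution which is given only by a formula, and whose positivity is the question.

Write $[t]_k=t(t-1)\cdots(t-k+1)$. For $p=\sum_k a_kz^{d-k}$ and $q=\sum_k b_kz^{d-k}$, the *rectangular additive convolution* is

$$(p\boxplus_{d,n}q)(z)=\sum_{k=0}^d z^{d-k}\sum_{i+j=k}\frac{[d]_k\,[n]_k}{[d]_i[d]_j\,[n]_i[n]_j}\,a_ib_j . \tag{1.3}$$

Suppose that $n\ge d$ is an integer and that $p,q$ are the characteristic polynomials of $AA^*$ and $BB^*$, for $d\times n$ matrices $A,B$. Then (1.3) is the expected characteristic polynomial of $(A+UBV)(A+UBV)^*$, with $U,V$ independent Haar unitaries. It has only nonnegative roots. This is due to Marcus, Spielman and Srivastava [MSS] for $n=d$, and to Gribinski and Marcus [GM1] in general. It underlies the construction of biregular Ramanujan graphs in [GM2]. The same operation is the zero temperature limit of the addition of rectangular $\beta$-matrices [X].

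Formula (1.3) makes sense for real $n$. The conjecture, which goes back to [GM1] (see also [CMP]), is that *nonnegative roots are preserved for every real $n>d-1$*. It is usually stated in terms of $\alpha=n-d>-1$. For noninteger $n$ there is no matrix model. The values $n=d\pm\frac12$ are special, since

$$4^k[d]_k[d-\tfrac12]_k=[2d]_{2k},\qquad 4^k[d]_k[d+\tfrac12]_k=[2d+1]_{2k}.$$

For these values (1.3) is the ordinary additive convolution of even or odd polynomials, and Walsh's theorem [W] applies. To our knowledge no other noninteger value of $\alpha$ has been settled for all $d$.

We prove the conjecture in a stronger form. For a nonzero complex polynomial $p$, let $K(p)$ be the convex hull of $0$ and the zeros of $\zeta\mapsto p(\zeta^2)$. We show that, for all monic $p,q$ of degree $d$ and all real $n\ge d-1$,

$$K(p\boxplus_{d,n}q)\subset K(p)+K(q). \tag{1.4}$$

The conjecture is the case in which $K(p)$ and $K(q)$ are real intervals. One can read (1.4) as Walsh's theorem with the derivative replaced by the radial Laplacian in an arbitrary real dimension $2\alpha+2\ge0$.

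The proof resembles the passage from (1.1) to (1.2). We attach operators $X,Y$ to $p,q$ and write down an approximate resolvent vector for $X\otimes1+1\otimes Y$. It is exact on the Boolean part of the tensor product, and the error lies in the range of $(1-P)\otimes(1-P)$. We cancel the error by attaching further tensor independent pairs on orthogonal summands. There are two differences from (1.2). The new pairs come from polynomials of lower degree, so the series is finite and no closure is needed. Also, the levels are joined by a compression.

Two known ideas enter. Locating zeros by compressing a normal matrix is the approach of Pereira [P] and Malamud [M] to the Gauss–Lucas theorem. Building an operator recursively by deleting variables is familiar from Godsil's path trees [G] and from the determinantal representations of Brändén [B] and Kummer [K]. None of the cited results is used in the proofs.

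Section 2 linearizes (1.3) and describes the deletion of roots. Section 3 contains the first level of the model and computes its error. Section 4 introduces the orthogonal series. In Section 5 we obtain the tensor product representation and (1.4). Section 6 treats real roots and the optimality of the range of $n$.

## 2. Transforms and deleted roots

In this section we turn (1.3) into a product. We put $\partial=d/dz$ and $\theta=w\,d/dw$.

**Definition 2.1.** For an integer $d\ge0$ and real $n$, let $\Lambda_{d,n}:\mathbb C[w]\to\mathbb C[z]$ be the linear map

$$\Lambda_{d,n}w^k=[d]_k[n]_k\,z^{d-k}\quad(k\le d),\qquad \Lambda_{d,n}w^k=0\quad(k>d).$$

Put $\Lambda_{-1,n}=0$. The pair $(d,n)$ is *admissible* if $d\ge0$ and $n>d-1$.

The following identities are immediate on monomials:

$$\partial\Lambda_{d,n}f=d\,\Lambda_{d-1,n}f, \tag{2.1}$$

$$\Lambda_{d,n}\big((d-\theta)f\big)=z\partial\Lambda_{d,n}f, \tag{2.2}$$

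$$\Lambda_{d,n}\big((n-\theta)f\big)=n\,\Lambda_{d,n-1}f=(z\partial+n-d)\Lambda_{d,n}f, \tag{2.3}$$

$$\Lambda_{d,n}(wf)=dn\,\Lambda_{d-1,n-1}f=n\,\partial\Lambda_{d,n-1}f. \tag{2.4}$$

If $(d,n)$ is admissible, then $\Lambda_{d,n}$ has kernel $w^{d+1}\mathbb C[w]$ and is a bijection between polynomials of degree at most $d$. In this case (1.3) says that

$$\Lambda_{d,n}(fg)=(\Lambda_{d,n}f)\boxplus_{d,n}(\Lambda_{d,n}g)\qquad(f,g\in\mathbb C[w]). \tag{2.5}$$

Moreover, the pairs $(d-1,n)$, $(d-1,n-1)$, $(d-2,n-1)$ and $(d-2,n-2)$ are admissible whenever their first entry is nonnegative.

Fix an admissible pair with $d\ge1$, so that $n>0$. For $p=\prod_{i=1}^d(z-x_i)$ put

$$p_i=\frac{p}{z-x_i},\qquad p_{ij}=\frac{p}{(z-x_i)(z-x_j)}\quad(i\ne j).$$

Let $\hat p$, $g_i$, $\kappa_{ij}$ be the polynomials of degrees at most $d$, $d-1$, $d-2$ determined by

$$\Lambda_{d,n}\hat p=p,\qquad \Lambda_{d-1,n-1}g_i=p_i,\qquad \Lambda_{d-2,n-1}\kappa_{ij}=p_{ij}.$$

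Let $h_i$ be the polynomial of degree at most $d$ which satisfies $\Lambda_{d-1,n}h_i=p_i$ and has the same coefficient of $w^d$ as $\hat p$. Put $h_i^\circ=h_i-\hat p$.

**Lemma 2.2.** *We have*

$$(d-\theta)h_i=d\,\hat p+n^{-1}x_i\,w\,g_i, \tag{2.6}$$

$$(n-\theta)g_i\equiv n\,h_i\pmod{w^d}, \tag{2.7}$$

$$\sum_i h_i^\circ=0, \tag{2.8}$$

$$h_i-h_j=\frac{x_i-x_j}{(d-1)n}\,w\,\kappa_{ij}\qquad(i\neq j). \tag{2.9}$$

*Proof.* Both sides of (2.6) have degree at most $d$. By (2.1), (2.2) and (2.4), the map $\Lambda_{d,n}$ sends them to $d\,zp_i$ and $d(p+x_ip_i)$, which are equal.

For the other three identities apply $\Lambda_{d-1,n}$. By (2.3), both sides of (2.7) are sent to $np_i$. The two sides of (2.8) and (2.9) have degree at most $d-1$. By (2.1) and (2.4), these identities become $\sum_ip_i=p'$ and $p_i-p_j=(x_i-x_j)p_{ij}$. $\Box$

We also need a weighted form of the Gauss–Lucas theorem.

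**Lemma 2.3.** *Let $p$ be a nonzero polynomial and $c>0$. Then $K(zp'+cp)\subset K(p)$. If $p$ is not constant, then $K(p')\subset K(p)$.*

*Proof.* Let $\pm\xi_i$ be the zeros of $p(\zeta^2)$, and let $\zeta\notin K(p)$. For $c\geq 0$,

$$\frac{\zeta^2p'(\zeta^2)+c\,p(\zeta^2)}{\zeta\,p(\zeta^2)}=\frac c\zeta+\frac12\sum_i\Big(\frac1{\zeta-\xi_i}+\frac1{\zeta+\xi_i}\Big).$$

The numbers $\zeta$ and $\zeta\pm\xi_i$ lie in an open half-plane bounded by a line through $0$, and hence so do their reciprocals. The right side is therefore nonzero, unless $c=0$ and $p$ is constant. $\Box$

## 3. The first level

In this section $(d,n)$ is admissible with $d\ge1$, and

$$p=\prod_{i=1}^d(z-x_i),\qquad q=\prod_{l=1}^d(z-y_l),\qquad r=p\boxplus_{d,n}q.$$

The roots are arbitrary complex numbers, and we choose square roots $\xi_i^2=x_i$, $\eta_l^2=y_l$. The polynomials of Section 2 associated with $q$ are denoted by $\hat q,\tilde g_l,\tilde h_l,\tilde h_l^\circ,\tilde\kappa_{lm}$. For each pair $(i,l)$ define

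$$
\begin{aligned}
A&=\Lambda_{d-1,n}(h_i\tilde h_l), & U&=\Lambda_{d,n}(h_i^\circ\tilde h_l^\circ),\\
B&=\Lambda_{d-1,n-1}(g_i\tilde h_l), & V&=\Lambda_{d-1,n}(g_i\tilde h_l^\circ),\\
\tilde B&=\Lambda_{d-1,n-1}(h_i\tilde g_l), & \tilde V&=\Lambda_{d-1,n}(h_i^\circ\tilde g_l),\\
C&=\Lambda_{d-1,n-1}(g_i\tilde g_l). & &
\end{aligned}
$$

We attach the subscripts $il$ to these polynomials when needed.

**Lemma 3.1.** *For every $(i,l)$,*

$$zA-x_iB-y_l\tilde B=r-U, \tag{3.1}$$

$$B-A-\frac{y_l}{n}\,C'=-\frac dn\,V,\qquad \tilde B-A-\frac{x_i}{n}\,C'=-\frac dn\,\tilde V, \tag{3.2}$$

$$\frac zn\,C'-B-\tilde B=-\frac{2n-d+1}{n}\,C. \tag{3.3}$$

*Proof.* We omit the indices. By the Leibniz rule and (2.6),

$$
\begin{aligned}
(d-\theta)(h\tilde h)&=\tilde h\,(d-\theta)h+h\,(d-\theta)\tilde h-d\,h\tilde h\\
&=d\,(\hat p\hat q-h^\circ\tilde h^\circ)+\frac wn\,(x\,g\tilde h+y\,h\tilde g).
\end{aligned}
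$$

Apply $\Lambda_{d,n}$. By (2.1) and (2.2), the left side becomes $d\,zA$. By (2.4) and (2.5), the right side becomes $d(r-U+xB+y\tilde B)$. This proves (3.1).

Next, (2.6) gives $\theta\tilde h=d\,\tilde h^\circ-n^{-1}y\,w\tilde g$. Together with (2.7), this yields

$$(n-\theta)(g\tilde h)\equiv n\,h\tilde h-d\,g\tilde h^\circ+\frac yn\,w\,g\tilde g\pmod{w^d}.$$

Applying $\Lambda_{d-1,n}$ and using (2.3) and (2.4), we get $nB=nA-dV+yC'$. This is the first identity in (3.2), and the second is symmetric.

Finally, (2.7) gives $\theta g\equiv n(g-h)$, and likewise for $\tilde g$. Hence

$$(d-1-\theta)(g\tilde g)\equiv(d-1-2n)\,g\tilde g+n\,g\tilde h+n\,h\tilde g\pmod{w^d}.$$

Apply $\Lambda_{d-1,n-1}$ and use (2.2) to obtain (3.3). $\Box$

These identities are the components of one equation in a tensor product. Let $\mathcal H_p=\mathbb C^d\oplus\mathbb C^d$, with inner product

$$\langle f,g\rangle=\frac1d\sum_i\big(f_i^0\,\overline{g_i^0}+f_i^1\,\overline{g_i^1}\big).$$

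Define $X$ on $\mathcal H_p$ by $(Xf)^0_i=\xi_if^1_i$ and $(Xf)^1_i=\xi_if^0_i$. This operator is normal, with spectrum $\{\pm\xi_i\}\subset K(p)$. The *vacuum* is the unit vector $\Omega=((1,\dots,1),0)$, and $P$ is the projection onto it.

Define $\mathcal H_q$ and $Y$ in the same way, keeping the letters $\Omega$ and $P$. Vectors in $\mathcal H_p\otimes\mathcal H_q$ are arrays $f^{ab}_{il}$, with $a,b\in\{0,1\}$.

From now on, polynomials in $z$ are evaluated at $z=\zeta^2$, and a prime always means the derivative in $z$. Define vector valued polynomials $\Psi(\zeta)$ and $W(\zeta)$ by

$$
\begin{aligned}
\Psi^{00}_{il}&=\zeta A, & W^{00}_{il}&=U,\\
\Psi^{10}_{il}&=\xi_iB, & W^{10}_{il}&=\tfrac dn\,\xi_i\zeta\,V,\\
\Psi^{01}_{il}&=\eta_l\tilde B, & W^{01}_{il}&=\tfrac dn\,\eta_l\zeta\,\tilde V,\\
\Psi^{11}_{il}&=\tfrac1n\,\xi_i\eta_l\zeta\,C', & W^{11}_{il}&=\tfrac{2n-d+1}n\,\xi_i\eta_l\,C.
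\end{aligned}
$$

**Proposition 3.2.** *We have*

$$(\zeta-X\otimes1-1\otimes Y)\,\Psi=r\;\Omega\otimes\Omega-W,\qquad \langle\Psi,\Omega\otimes\Omega\rangle=\frac{\zeta r'}{d}. \tag{3.4}$$

*Moreover, $W$ takes values in the range of $(1-P)\otimes(1-P)$.*

*Proof.* The $00$ component of the first equation is (3.1). The $10$ and $01$ components are the identities (3.2), multiplied by $\xi_i\zeta$ and $\eta_l\zeta$. The $11$ component is (3.3), multiplied by $\xi_i\eta_l$.

By (2.8) and (2.1), the average of $A_{il}$ over $(i,l)$ is $\Lambda_{d-1,n}(\hat p\hat q)=r'/d$. This gives the second equation.

Again by (2.8), the sum of $U_{il}$ over either index vanishes, and $\sum_lV_{il}=\sum_i\tilde V_{il}=0$. This is the last assertion. $\Box$

To analyze $W$, consider the vectors

$$e_{ij}=(\delta_i-\delta_j,\,0)\quad(i<j),\qquad e_i=(0,\,\sqrt d\,\delta_i)$$

in $\mathcal H_p$. A direct calculation gives

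$$\sum_{i<j}\langle f,e_{ij}\rangle e_{ij}+\sum_i\langle f,e_i\rangle e_i=(1-P)f.$$

Let $\mathcal E$ be the family of all tensor products of one of these vectors with one of the corresponding vectors in $\mathcal H_q$. Every $e\in\mathcal E$ is orthogonal to $\Omega\otimes\Omega$, and

$$W=\sum_{e\in\mathcal E}\langle W,e\rangle\,e. \tag{3.5}$$

The next lemma shows that each coefficient is governed by a convolution of lower degree.

**Lemma 3.3.** *For every $e\in\mathcal E$, the pair $\big(\langle W,e\rangle,\langle\Psi,e\rangle\big)$ is a complex multiple of one of the pairs*

$$\Big(C,\ \frac{\zeta C'}{2n-d+1}\Big),\qquad \Big(\zeta v,\ \frac{\zeta^2v'+(n-d+1)v}{d}\Big),\qquad \Big(s,\ \frac{\zeta s'}{d}\Big). \tag{3.6}$$

*Each of $C,v,s$ has the form $p^\flat\boxplus_{d^\flat,n^\flat}q^\flat$. Here $(d^\flat,n^\flat)$ is admissible, $d^\flat<d$, the polynomials $p^\flat,q^\flat$ are monic of degree $d^\flat$, and $K(p^\flat)\subset K(p)$, $K(q^\flat)\subset K(q)$.*

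*Proof.* There are three cases, of which the last two occur only for $d\ge2$.

*Case 1.* Let $e=e_i\otimes e_l$. Then $\langle f,e\rangle=d^{-1}f^{11}_{il}$, which gives the first pair. By (2.5),

$$C=p_i\boxplus_{d-1,n-1}q_l.$$

*Case 2.* Let $e=e_i\otimes e_{lm}$; the case $e_{ij}\otimes e_l$ is symmetric. Then $\langle f,e\rangle=d^{-3/2}(f^{10}_{il}-f^{10}_{im})$. Put $v=\Lambda_{d-2,n-1}(g_i\tilde\kappa_{lm})$. By (2.9) and (2.4),

$$V_{il}-V_{im}=(y_l-y_m)\,v.$$

By (2.9), (2.4) and (2.3),

$$B_{il}-B_{im}=\frac{y_l-y_m}{n}\,(n-1)\Lambda_{d-2,n-2}(g_i\tilde\kappa_{lm})=\frac{y_l-y_m}{n}\,\big(zv'+(n-d+1)v\big).$$

This gives the second pair, with multiplier $d^{-1/2}n^{-1}\xi_i(y_l-y_m)$. By (2.1) and (2.5),

$$v=\frac{p_i'}{d-1}\boxplus_{d-2,n-1}q_{lm}.$$

*Case 3.* Let $e=e_{ij}\otimes e_{lm}$, and put $F=(h_i-h_j)(\tilde h_l-\tilde h_m)$. Then, using (2.1),

$$\langle W,e\rangle=d^{-2}\Lambda_{d,n}F,\qquad \langle\Psi,e\rangle=d^{-2}\zeta\,\Lambda_{d-1,n}F=d^{-3}\zeta\,\partial\Lambda_{d,n}F.$$

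By (2.9) and two applications of (2.4), $\Lambda_{d,n}F$ is a constant multiple of $s=\Lambda_{d-2,n-2}(\kappa_{ij}\tilde\kappa_{lm})$. This gives the third pair. By (2.3) and (2.5),

$$s=Dp_{ij}\boxplus_{d-2,n-2}Dq_{lm},\qquad D=\frac{z\partial+n-d+1}{n-1}.$$

In all three cases the factors are monic of the stated degree. The inclusions follow from Lemma 2.3, because $n-d+1>0$. $\Box$

## 4. Orthogonal series

We now describe the finite analog of (1.2) which will cancel $W$. Fix compact convex sets $K,L\subset\mathbb C$ containing $0$. All Hilbert spaces are finite dimensional.

**Definition 4.1.** A *tensor model over $(K,L)$* consists of the following data.

- A finite orthogonal sum $\mathcal H=\bigoplus_k\mathcal H_k\otimes\mathcal H_k'$, with projections $\pi_k$ onto the summands.
- Normal operators $X(k)$ on $\mathcal H_k$ and $Y(k)$ on $\mathcal H_k'$, with spectra in $K$ and $L$, respectively.
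- A subspace $\mathcal M\subset\mathcal H$, possibly zero.

The *operator of the model* is the compression $T$ of $X'+Y'$ to $\mathcal M$, where

$$X'=\sum_k\big(X(k)\otimes1\big)\pi_k,\qquad Y'=\sum_k\big(1\otimes Y(k)\big)\pi_k. \tag{4.1}$$

A pair $(R,S)$ of polynomials in $\zeta$ is *representable* if there are a tensor model, a vector $\omega\in\mathcal M$ and an $\mathcal M$-valued polynomial $\Phi(\zeta)$ such that

$$(\zeta-T)\Phi=R\,\omega,\qquad \langle\Phi,\omega\rangle=S. \tag{4.2}$$

**Lemma 4.2.** *The eigenvalues of $T$ lie in $K+L$. If $K,L\subset\mathbb R$, then $T$ is self-adjoint.*

*Proof.* The operators $X'$ and $Y'$ are normal, with spectra in the convex sets $K$ and $L$. Hence, for a unit vector $f\in\mathcal M$,

$$\langle Tf,f\rangle=\langle X'f,f\rangle+\langle Y'f,f\rangle\in K+L.$$

Both assertions follow. $\Box$

**Lemma 4.3.**

1. *The pairs $(1,0)$ and $(\zeta,1)$ are representable.*
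2. *If $(R,S)$ is representable, so is $(\lambda R,c\lambda S)$, for every polynomial $\lambda(\zeta)$ and every $c>0$.*
3. *If $(R,S_1)$ and $(R,S_2)$ are representable, so is $(R,S_1+S_2)$.*

*Proof.* For the first pair take $\mathcal M=0$. For the second take $\mathcal M=\mathbb C$, $T=0$ and $\Phi=\omega=1$. For part 2, replace $\omega$ and $\Phi$ by $\sqrt c\,\omega$ and $\sqrt c\,\lambda\Phi$. For part 3, take direct sums. $\Box$

The following lemma adds one level to the hierarchy.

**Lemma 4.4.** *Let $X,Y$ be normal operators on $\mathcal H_0,\mathcal H_0'$, with spectra in $K,L$. Let $\omega_0\in\mathcal H_0\otimes\mathcal H_0'$, and let $\mathcal E$ be a finite family of vectors orthogonal to $\omega_0$. Suppose that a vector valued polynomial $\Psi$ satisfies*

$$(\zeta-X\otimes1-1\otimes Y)\Psi=R\,\omega_0-\sum_{e\in\mathcal E}R_e\,e,$$

*and that each pair $(R_e,\langle\Psi,e\rangle)$ is representable. Then $(R,\langle\Psi,\omega_0\rangle)$ is representable, with $\|\omega\|=\|\omega_0\|$.*

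*Proof.* For each $e$, choose $\mathcal M_e,T_e,\omega_e,\Phi_e$ representing $(R_e,\langle\Psi,e\rangle)$. Put

$$\mathcal N=(\mathcal H_0\otimes\mathcal H_0')\oplus\bigoplus_e\mathcal M_e,\qquad T_{\mathcal N}=(X\otimes1+1\otimes Y)\oplus\bigoplus_eT_e.$$

Then $T_{\mathcal N}$ is the operator of a tensor model. Let $u_e\in\mathcal N$ have component $-e$ in the first summand, $\omega_e$ in $\mathcal M_e$, and zero elsewhere. Let $\mathcal M$ be the orthogonal complement in $\mathcal N$ of all the $u_e$. The compression $T$ of $T_{\mathcal N}$ to $\mathcal M$ is again the operator of a tensor model.

The vector $\omega=(\omega_0,0)$ lies in $\mathcal M$, because $\omega_0\perp e$. The polynomial $\Phi=(\Psi,(\Phi_e)_e)$ takes values in $\mathcal M$, because

$$\langle\Phi,u_e\rangle=-\langle\Psi,e\rangle+\langle\Phi_e,\omega_e\rangle=0.$$

Finally,

$$(\zeta-T_{\mathcal N})\Phi=R\,\omega+\sum_eR_e\,u_e.$$

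Projecting onto $\mathcal M$ gives $(\zeta-T)\Phi=R\omega$. Clearly $\langle\Phi,\omega\rangle=\langle\Psi,\omega_0\rangle$. $\Box$

## 5. The tensor product representation

We can now represent the convolution itself.

**Theorem 5.1.** *Let $d\ge1$, let $n>d-1$ be real, and let $p,q$ be monic complex polynomials of degree $d$. Put $r=p\boxplus_{d,n}q$. There is a tensor model over $(K(p),K(q))$, with operator $T$ and a unit vector $\omega$, such that*

$$\frac{\zeta\,r'(\zeta^2)}{d\;r(\zeta^2)}=\big\langle(\zeta-T)^{-1}\omega,\omega\big\rangle \tag{5.1}$$

*as rational functions of $\zeta$.*

*Proof.* Fix $K$ and $L$ as in Section 4. We prove the following statement by induction on $d\ge0$:

> For every admissible $(d,n)$ and all monic $p,q$ of degree $d$ with $K(p)\subset K$ and $K(q)\subset L$, the pair $(r,\zeta r')$ is representable over $(K,L)$.

For $d=0$ the pair is $(1,0)$, and Lemma 4.3 applies. Let $d\ge1$.

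*Step 1.* We check that the three pairs in (3.6) are representable. By Lemma 3.3 and the induction hypothesis, the pairs $(C,\zeta C')$, $(v,\zeta v')$ and $(s,\zeta s')$ are representable. Since $2n-d+1>0$, part 2 of Lemma 4.3 gives the first and third pairs in (3.6).

For the second pair, multiply $(v,\zeta v')$ by $\zeta$, and multiply $(\zeta,1)$ by $v$. This shows that $(\zeta v,\zeta^2v')$ and $(\zeta v,v)$ are representable. Since $n-d+1>0$, parts 2 and 3 of Lemma 4.3 give the second pair in (3.6).

*Step 2.* By Step 1 and Lemma 3.3, every pair $(\langle W,e\rangle,\langle\Psi,e\rangle)$ with $e\in\mathcal E$ is representable. By (3.4) and (3.5), Lemma 4.4 applies with

$$\omega_0=\Omega\otimes\Omega,\qquad R=r,\qquad R_e=\langle W,e\rangle.$$

Thus $(r,\zeta r'/d)$ is representable with a unit vector $\omega$. Part 2 of Lemma 4.3 completes the induction.

*Step 3.* Take $K=K(p)$, $L=K(q)$ and the model obtained in Step 2. If $\zeta$ is not an eigenvalue of $T$, then (4.2) gives $\Phi=r\,(\zeta-T)^{-1}\omega$. Taking the inner product with $\omega$ proves (5.1). $\Box$

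**Theorem 5.2.** *For all monic complex polynomials $p,q$ of degree $d\geq 1$ and every real $n\ge d-1$,*

$$K(p\boxplus_{d,n}q)\subset K(p)+K(q).$$

*Proof.* Let $n>d-1$. The left side of (5.1) is $1/(2d)$ times the logarithmic derivative of $r(\zeta^2)$ with respect to $\zeta$. It therefore has a pole at every zero of $r(\zeta^2)$. Each such zero is thus an eigenvalue of $T$, and lies in $K(p)+K(q)$ by Lemma 4.2. This set is convex and contains $0$, which proves the inclusion.

For the endpoint, note that if $j\le i$ and $i+j\le d$, then

$$\frac{[n]_{i+j}}{[n]_i[n]_j}=\frac{[n-i]_j}{[n]_j},\qquad j\le d/2.$$

So the coefficients of (1.3) are rational functions of $n$, with poles only at integers between $0$ and $\lfloor d/2\rfloor-1$. We interpret (1.3) after this cancellation. In particular it is continuous at $n=d-1$. The result at this value follows from the continuity of zeros. $\Box$

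*Remark.* For $d=1$ the construction compresses $X\otimes1+1\otimes Y$ to the orthogonal complement of the range of $(1-P)\otimes(1-P)$. The result is the restriction of $X\otimes P+P\otimes Y$, the sum of the Boolean pair (1.1). Its eigenvalues are $0$ and $\pm\sqrt{x_1+y_1}$, in agreement with $r=z-x_1-y_1$. In higher degree the discarded block is not removed but is coupled to the next level.

## 6. Nonnegative roots

We return to the conjecture stated in Section 1.

**Theorem 6.1.** *Let $n\ge d-1$ be real. Let $p,q$ be monic of degree $d\geq1$, with roots in $[0,a^2]$ and $[0,b^2]$, where $a,b\ge0$. Then all roots $\lambda_1,\dots,\lambda_d$ of $p\boxplus_{d,n}q$ are real and lie in $[0,(a+b)^2]$. For $n>d-1$, the measure*

$$\frac1{2d}\sum_{i=1}^d\big(\delta_{\sqrt{\lambda_i}}+\delta_{-\sqrt{\lambda_i}}\big)$$

*is the distribution of the self-adjoint operator $T$ of Theorem 5.1 in the vector state of $\omega$.*

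*Proof.* We have $K(p)\subset[-a,a]$ and $K(q)\subset[-b,b]$, so Theorem 5.2 gives the first assertion. The second follows from Lemma 4.2 and (5.1), whose left side is the Cauchy transform of the stated measure. $\Box$

In the same way, suppose that the zeros of $p(\zeta^2)$ and $q(\zeta^2)$ lie in the strips $|\operatorname{Im}\zeta|\le a$ and $|\operatorname{Im}\zeta|\le b$. Then those of $(p\boxplus_{d,n}q)(\zeta^2)$ lie in the strip $|\operatorname{Im}\zeta|\le a+b$. The same holds for discs centered at $0$.

The range of $n$ cannot be enlarged.

**Proposition 6.2.** *Let $d\ge2$ and $n<d-1$, where $n$ is not a pole of (1.3). Then $\boxplus_{d,n}$ does not preserve nonnegative roots.*

*Proof.* The value $n=0$ is a pole. If $0<n<d-1$, take $p=z(z-1)^{d-1}$ and $q=z^{d-1}(z-1)$. By (1.3), the product of the roots of the convolution is

$$\frac{n-d+1}{dn}<0.$$

If $n<0$, take $p=q=(z-1)^d$. The convolution is

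$$z^d-2d\,z^{d-1}+d(d-1)\Big(2-\frac1n\Big)z^{d-2}+\cdots.$$

Its roots satisfy $\sum_i(\lambda_i-2)^2=2d(d-1)/n<0$, so they are not all real. $\Box$

Finally, we restate the result for differential operators. For $\alpha>-1$ let

$$\mathcal B_\alpha=z\partial^2+(\alpha+1)\partial.$$

In the variable $\zeta$, this is one quarter of the radial Laplacian $\partial_\zeta^2+(2\alpha+1)\zeta^{-1}\partial_\zeta$.

**Corollary 6.3.** *Let $\mathcal S$ be a linear operator on polynomials of degree at most $d$ which commutes with $\mathcal B_\alpha$. Suppose that $\mathcal Sz^d$ is monic of degree $d$. Then $\mathcal S$ preserves the set of monic polynomials of degree $d$ with nonnegative roots if and only if $\mathcal Sz^d$ belongs to this set.*

*Proof.* Put $n=d+\alpha$. Since $\mathcal B_\alpha z^{d-k}=(d-k)(n-k)z^{d-k-1}$, we have $\Lambda_{d,n}f=f(\mathcal B_\alpha)z^d$. Consequently

$$\mathcal Sp=\hat p(\mathcal B_\alpha)\,\mathcal Sz^d=p\boxplus_{d,n}\mathcal Sz^d.$$

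Sufficiency follows from Theorem 6.1. For necessity take $p=z^d$. $\Box$

*Example.* Let $n>d-1$ and $x_1,\dots,x_m\ge0$. By (2.5), the convolution of $(z-x_1)^d,\dots,(z-x_m)^d$ is the Lauricella polynomial

$$\sum_{k=0}^d[d]_k[n]_k\,z^{d-k}\sum_{k_1+\dots+k_m=k}\ \prod_{j=1}^m\frac{(-x_j)^{k_j}}{k_j!\,[n]_{k_j}}.$$

By Theorem 6.1, all its zeros are real and lie in $[0,(\sqrt{x_1}+\dots+\sqrt{x_m})^2]$.
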